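\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}[section]
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Optimal repair by a single interpolation: A short proof for rack-aware MSR codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the MDS array codes of Chen and Barg, which repair a failed node from any admissible number of helper racks with the least possible inter-rack communication. We give a short, self-contained proof of this property, for the same codes over the same fields. The helper racks send values of one polynomial whose degree is bounded by their number, and the lost data is read off from other values of that polynomial. No system of repair equations has to be set up, and the racks that do not participate play no part in the argument.

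The same degree count also gives short proofs of the existence of low-access codes and of optimal repair of Reed-Solomon codes in the rack model.
\end{abstract}

\section{Introduction}
An MDS code protects a file against the largest number of node failures possible for its redundancy, but rebuilding even one node by erasure decoding requires downloading as much data as the whole file. Dimakis et al.\ \cite{Dimakis} bounded the smallest download that can suffice, and MDS codes that meet their bound are called minimum-storage regenerating (MSR) codes. Explicit MSR codes for all parameters were found by Ye and Barg \cite{YB}. Reed-Solomon (RS) codes that meet the bound were constructed by Tamo, Ye, and Barg \cite{TYB}, using the dual-code and trace method of Guruswami and Wootters \cite{GW}.

\subsection{Rack-aware storage}
In the model of \cite{Hu,Hou}, the $n=\bar nu$ nodes occupy $\bar n$ racks of size $u$, and only traffic between racks is counted. Chen and Barg \cite{CB} gave the first explicit MSR codes for all parameters of this model. Later work reduced the node size \cite{ZZ,ZWC}, minimized the number of accessed symbols \cite{WC}, and allowed multiple failures and corrupted helpers \cite{WZL}.

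The proof of the main theorem of \cite{CB} works with parity checks. One selects the checks whose exponents are multiples of $u$ and adds them over several rows of the array. The resulting Vandermonde system is then solved for the lost symbols together with an auxiliary unknown for every rack that does not participate. Zhou and Zhang \cite{ZZ} state this elimination as a general criterion. Yang, Cai, and Tang \cite{YCT1,YCT2} describe the codewords by polynomials, as we do, and reduce repair in the rack model to repair of a shorter code in the homogeneous model, where a repair scheme must still be supplied.

\subsection{Main results}
We give a new proof of the main theorem of \cite{CB}, stated below as Theorem~\ref{thm:main}. Let $\bar k=\lfloor k/u\rfloor$, where $k$ is the code dimension. In each row of the array, the sum of the symbols in a rack is a value of a polynomial of degree at most $\bar k$ that vanishes at $0$. We take $\bar s$ rows, multiply their polynomials by Lagrange polynomials of degree $\bar s-1$, and add. The result has degree at most $\bar k+\bar s-1$ and vanishes at $0$, so that many helper racks determine it by sending one value each. This one step replaces the elimination described above, and no result on homogeneous MSR codes is needed.

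In Sections~\ref{sec:access} and~\ref{sec:RS}, which the main proof does not use, we apply the same step to the other two rack-aware families of \cite{CB}. We obtain codes with the parameters of their low-access family without the inductions used in \cite{CB,ZZ}, and we repair their RS codes without traces or dual codes. The contribution lies in the proofs; we claim no new code parameters.

The ingredients have earlier sources. Indexing the rows by digit strings is due in this form to \cite{YB}, and placing racks on cosets of the roots of unity is the idea of \cite{CB}. Such cosets were used for local recovery in \cite{TB}, and Lemma~\ref{lem:facts}(b) is a special case of the residue computation in \cite{YCT1,YCT2}. Repair of the low-rate product-matrix codes \cite{RSK} can also be viewed as interpolation; see \cite{PB}. Multiplication by Lagrange polynomials is used in secure computation to merge several Shamir sharings into one packed sharing; see, e.g., \cite{GPS}. Our observation is that this merging operation is itself the optimal repair procedure for the codes of \cite{CB}. We have not seen the codes of \cite{CB} or \cite{YB} analyzed in this way.

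\section{Problem statement and two standard facts}
Throughout the paper,
\[
n=\bar nu,\qquad \bar k=\lfloor k/u\rfloor,\qquad 1\le\bar k\le\bar d\le\bar n-1,\qquad \bar s=\bar d-\bar k+1 .
\]
The $i$th node of rack $e$ is labeled $(e,i)$, where $1\le e\le\bar n$ and $1\le i\le u$. An $(n,k,l)$ array code over a finite field $F$ has $|F|^{kl}$ codewords and places $l$ symbols of $F$ on every node. It is MDS if any $k$ nodes determine the codeword.

When a node fails, its rack is called the host, and the other nodes of the host are available at no cost. By the cut-set bound of \cite{Hu,Hou}, repairing a node of an MDS code from $\bar d$ other racks requires downloading at least $\bar dl/\bar s$ symbols. The following definition asks for equality.

\begin{definition}
An $(n,k,l)$ code has \emph{optimal repair} if, for every failed node, each rack other than the host can compute $l/\bar s$ linear functions of its contents so that the messages of any $\bar d$ of these racks, together with the surviving nodes of the host, determine the failed node.
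\end{definition}

Applying a fixed invertible linear map to the contents of each node preserves both the MDS property and optimal repair.

Let $P_m$ denote the set of polynomials of degree at most $m$ with zero constant term. Such a polynomial is determined by its values at any $m$ distinct nonzero points. We will use two textbook facts, whose proofs are included for completeness.

\begin{lemma}\label{lem:facts}
{\rm(a)} Let $z_1,\dots,z_n\in F$ be distinct and nonzero, and let $w_m=z_m\prod_{m'\ne m}(z_m-z_{m'})$. A vector $c\in F^n$ satisfies $\sum_m z_m^tc_m=0$ for $0\le t<n-k$ if and only if there is an $f\in P_k$ with $w_mc_m=f(z_m)$ for all $m$.

{\rm(b)} Let $\omega\in F$ have multiplicative order $u$. For every $f\in P_k$ there is a $g\in P_{\bar k}$ such that $\sum_{i=1}^{u}f(\omega^{i-1}X)=g(X^u)$.
\end{lemma}
\begin{IEEEproof}
(a) By Lagrange's formula, $\sum_m z_m^tf(z_m)/w_m$ is the coefficient of $X^{n-1}$ in the polynomial $X^{t-1}f(X)$. This polynomial has degree at most $n-2$, so the sum is zero. Thus one of the two spaces contains the other, and both have dimension $k$.

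(b) The sum $\sum_i\omega^{(i-1)t}$ is zero unless $u\mid t$, so only the monomials $X^u,X^{2u},\dots,X^{\bar ku}$ survive.
\end{IEEEproof}

\section{Optimal repair for all parameters}\label{sec:main}
Suppose that $\bar sn$ divides $|F|-1$, and let $\lambda\in F$ have order $\bar sn$. Index the $l=\bar s^{\bar n}$ rows of the array by the strings $j=(j_1,\dots,j_{\bar n})\in\{0,\dots,\bar s-1\}^{\bar n}$, and let $c_{e,i,j}$ be the symbol of node $(e,i)$ in row $j$.

\begin{construction}[\cite{CB}]\label{con:main}
{\rm The code $\cC$ consists of the arrays such that, for every $j$ and every $0\le t<n-k$,
\begin{equation}\label{eq:code}
\sum_{e=1}^{\bar n}\lambda^{t((e-1)\bar s+j_e)}\sum_{i=1}^u\lambda^{t(i-1)\bar s\bar n}\,c_{e,i,j}=0 .
\end{equation}}
\end{construction}

Put
\[
\omega=\lambda^{\bar s\bar n},\qquad x_{e,a}=\lambda^{(e-1)\bar s+a},\qquad y_{e,a}=x_{e,a}^u\qquad(1\le e\le\bar n,\ 0\le a<\bar s).
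\]
Then $\omega$ has order $u$, and the $y_{e,a}$ are the $\bar s\bar n$ distinct powers of $\lambda^u$. The coefficient of $c_{e,i,j}$ in \eqref{eq:code} is the $t$th power of the point $\omega^{i-1}x_{e,j_e}$. The $n$ points of a row are distinct: those in one rack differ by powers of $\omega$, and those in different racks have different $u$th powers.

\begin{theorem}[{\cite[Thm.~III.1]{CB}}]\label{thm:main}
For every $\bar k\le\bar d\le\bar n-1$, the code $\cC$ is an $(n,k,\bar s^{\bar n})$ MDS array code with optimal repair of any node from any $\bar d$ helper racks.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:facts}(a), after the symbols are scaled by fixed nonzero constants, row $j$ lists the values $f_j(\omega^{i-1}x_{e,j_e})$ of an arbitrary polynomial $f_j\in P_k$. Hence $\cC$ is MDS. By Lemma~\ref{lem:facts}(b), the symbols of rack $e$ in row $j$ add up to $g_j(y_{e,j_e})$, where $g_j\in P_{\bar k}$. It suffices to recover these sums for the host rack $p$, since only one term in each of them is missing.

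Fix all the digits of $j$ except $j_p$. This selects $\bar s$ rows, which we label by $a=j_p$. The host needs $g_a(y_{p,a})$ for every $a$. A rack $e\ne p$ knows $g_0,\dots,g_{\bar s-1}$ at one and the same point $y_{e,j_e}$, so it can compute and send the value at this point of
\begin{equation}\label{eq:G}
G(Y)=\sum_{a=0}^{\bar s-1}g_a(Y)\prod_{b\ne a}(Y-y_{p,b}).
\end{equation}
Since $\bar k+\bar s-1=\bar d$, we have $G\in P_{\bar d}$, and any $\bar d$ of these messages determine $G$. Setting $Y=y_{p,a}$ leaves only the $a$th term of \eqref{eq:G}, which is a known nonzero multiple of $g_a(y_{p,a})$. Thus one symbol from each helper repairs $\bar s$ rows, and $l/\bar s$ symbols from each helper repair the node.
\end{IEEEproof}

We remark that the proof validates the download used in \cite{CB} as well. Write $y_e=y_{e,j_e}$. The scaling constant of every node of rack $e$ in row $j$ is $uy_e\prod_{e'\ne e}(y_e-y_{e'})$. In the selected rows it depends on $a$ only through the factor $y_e-y_{p,a}$, which is the factor omitted from the product in \eqref{eq:G}. Hence $G(y_e)$ is a fixed nonzero multiple of the plain sum of the $u\bar s$ unscaled symbols that rack $e$ holds in these rows.

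The proof also shows that the messages form an RS codeword, so $\bar d+2t$ helper racks suffice when $t$ of them send wrong data (cf.\ \cite{YB,WZL}). For $u=1$ it gives the optimal repair property of \cite[Construction~2]{YB} with nonzero evaluation points.

\section{Low-access codes}\label{sec:access}
We first restate the argument for polynomials over a commutative algebra, with the powers of $Y$ in place of the products in \eqref{eq:G}. Codes with commuting matrices or ring elements as locators appear, in parity-check form, in \cite{YB,RRT}.

\subsection{Repair over an algebra}
\begin{proposition}\label{prop:algebra}
Let $A$ be a commutative $F$-algebra of dimension $l$, let $\omega\in F$ have order $u$, let $x_1,\dots,x_{\bar n}\in A$, and put $y_e=x_e^u$. Suppose that
\begin{enumerate}
\item[\rm(i)] all the elements $y_e$ and $y_e-y_{e'}$, $e\ne e'$, are units;
\item[\rm(ii)] for every $p$ there is an $F$-subspace $S_p\subseteq A$ such that $y_eS_p\subseteq S_p$ for all $e\ne p$ and
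\[
A=S_p\oplus y_pS_p\oplus\dots\oplus y_p^{\bar s-1}S_p .
\]
\end{enumerate}
Let node $(e,i)$ store $f(\omega^{i-1}x_e)$, where $f\in P_k$ has arbitrary coefficients in $A$. This is an $(n,k,l)$ MDS code with optimal repair. For host $p$, rack $e$ sends the image of the sum of its nodes under the map
\[
\pi_e:\ \sum_{a=0}^{\bar s-1}y_p^az_a\ \longmapsto\ \sum_{a=0}^{\bar s-1}y_e^az_a\qquad(z_a\in S_p).
\]
\end{proposition}
\begin{IEEEproof}
Interpolation is valid over $A$ at points whose differences are units, because their Vandermonde determinant is a unit. This holds for $0$ and the points $\omega^{i-1}x_e$: each $x_e$ is a unit, and the difference of two points from distinct racks $e,e'$ divides $y_e-y_{e'}$. So the code is MDS.

Lemma~\ref{lem:facts}(b) holds over $A$ with the same proof, so rack $e$ sums to $g(y_e)$ for some $g\in P_{\bar k}$. Decompose the coefficients of $g$ according to (ii), and replace $y_p$ by the variable:
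\[
g(Y)=\sum_{a=0}^{\bar s-1}y_p^a\,g_a(Y),\qquad G(Y)=\sum_{a=0}^{\bar s-1}Y^a\,g_a(Y),
\]
where each $g_a\in P_{\bar k}$ has coefficients in $S_p$. Then $G\in P_{\bar d}$ and $G(y_p)=g(y_p)$. For $e\ne p$ we have $g_a(y_e)\in S_p$, so the message $\pi_e(g(y_e))$ equals $G(y_e)$. It lies in $S_p$, which has dimension $l/\bar s$. By (i), any $\bar d$ messages determine $G$, hence the sum of the host rack, hence the failed node.
\end{IEEEproof}

\subsection{The construction}
Let $q=|F|>n$ and $u\mid q-1$. Let $\gamma$ be a primitive element of $F$, and put $\omega=\gamma^{(q-1)/u}$. The elements $\eta_e=\gamma^{eu}$, $1\le e\le\bar n$, are distinct and nonzero. Consider
\[
A=F[y_1,\dots,y_{\bar n}]\big/\big((y_1-\eta_1)^{\bar s},\dots,(y_{\bar n}-\eta_{\bar n})^{\bar s}\big),
\]
with the basis formed by the $\bar s^{\bar n}$ monomials $\prod_ey_e^{j_e}$, $0\le j_e<\bar s$. Each of $y_e$ and $y_e-y_{e'}$ is a nonzero constant plus a nilpotent, so it is a unit. Since $q\ge\bar s$, we have $y_e^q-\eta_e=(y_e-\eta_e)^q=0$. Therefore $x_e=\gamma^ey_e^{-(q-1)/u}$ satisfies $x_e^u=\eta_ey_e^{1-q}=y_e$.

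\begin{construction}\label{con:access}
{\rm For $f\in P_k$ with coefficients in $A$, node $(e,i)$ stores the coordinates, in the monomial basis, of
\[
c_{e,i}=f(\omega^{i-1}x_e)\prod_{e'\ne e}(y_e-y_{e'})^{-1}.
\]}
\end{construction}

\begin{theorem}
Construction~\ref{con:access} gives an $(n,k,\bar s^{\bar n})$ MDS code with optimal repair. Only $l/\bar s$ symbols are accessed on each node of a helper rack, and their positions depend only on the host rack.
\end{theorem}
\begin{IEEEproof}
Condition (i) was checked above, and (ii) holds for the subalgebra $S_p$ generated by the $y_e$, $e\ne p$. Multiplying the nodes by units preserves the conclusion of Proposition~\ref{prop:algebra}, so only the access remains to be counted.

Write $\sum_ic_{e,i}=\sum_ay_p^a\sigma_a$ with $\sigma_a\in S_p$, and let $D=\prod_{e'\ne e,p}(y_e-y_{e'})\in S_p$. The map $\pi_e$ is $S_p$-linear, so the message of rack $e$ is
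\[
D\sum_{a=0}^{\bar s-1}\sigma_a\,\pi_e\big(y_ey_p^a-y_p^{a+1}\big).
\]
All the terms with $a<\bar s-1$ vanish. The message therefore depends only on $\sigma_{\bar s-1}$, that is, on the coordinates with $j_p=\bar s-1$.
\end{IEEEproof}

This code differs from the one in \cite[Thm.~IV.2]{CB}. It has the same node size, bandwidth, and access, and it exists over every field allowed there. Our condition on the field is that of \cite{ZZ}, where a smaller node size is attained.

\section{Reed-Solomon codes}\label{sec:RS}
Let $\omega\in F$ have order $u$. Take distinct primes $m_1,\dots,m_{\bar n}>u$ congruent to $1$ modulo $\bar s$, and elements $x_e$ of degree $m_e$ over $F$. Let $K$ be the extension of degree $\bar s$ of $F(x_1,\dots,x_{\bar n})$, so that $l=[K:F]=\bar s\prod_em_e$.

\begin{proposition}[{\cite[Prop.~V.2]{CB}}]
The $(n,k)$ RS code over $K$ in which node $(e,i)$ has evaluation point $\omega^{i-1}x_e$ has optimal repair.
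\end{proposition}
\begin{IEEEproof}
Multiplying each coordinate by its evaluation point gives the code of Proposition~\ref{prop:algebra} with $A=K$. Since $m_e>u$, the element $y_e=x_e^u$ is not in $F$, so it has degree $m_e$. In particular, the $y_e$ are distinct and nonzero, which is (i).

For (ii) we use the subspace of \cite[Lemma~1]{TYB} and verify its properties. Fix $p$ and put $y=y_p$, $m=m_p$, and $E=F(x_e:e\ne p)$. The field $E(y)=F(x_1,\dots,x_{\bar n})$ has degree $m$ over $E$. Choose a basis $b_0,\dots,b_{\bar s-1}$ of $K$ over $E(y)$, and let $S_p$ be the $E$-span of the $m$ elements
\[
b_ty^{t+h\bar s}\quad\Big(0\le t<\bar s,\ 0\le h<\frac{m-1}{\bar s}\Big)\qquad\text{and}\qquad y^{m-1}\sum_tb_t .
\]
Clearly $y_eS_p\subseteq S_p$ for $e\ne p$. The $E$-space $T=\sum_{a=0}^{\bar s-1}y^aS_p$ contains $b_ty^\nu$ whenever $t\le\nu\le t+m-2$.

We show by induction on $a=0,\dots,\bar s-1$ that $b_aE(y)\subseteq T$. Consider the element $\sum_tb_ty^{a+m-1}\in T$. Its terms with $t<a$ lie in $T$ by the induction hypothesis, and those with $t>a$ lie in $T$ because $t\le a+m-1\le t+m-2$. Hence $b_ay^{a+m-1}\in T$. So $T$ contains $b_a$ times $m$ consecutive powers of $y$, and these powers span $E(y)$ over $E$. This completes the induction and shows that $T=K$. The sum defining $T$ is direct because $\dim_EK=\bar sm$.
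\end{IEEEproof}

\end{document}
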